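\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\UIHPQ}{\textup{\textsf{UIHPQ}}}
\newcommand{\UIPQ}{\textup{\textsf{UIPQ}}}

\begin{document}
\title{First-passage geodesic rays in uniform infinite quadrangulations
return to the boundary and coalesce}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give the edges of the uniform infinite half-planar quadrangulation i.i.d.\
lengths, with an arbitrary law on a compact subinterval of $(0,\infty)$. We
prove that there is an infinite set of boundary vertices such that every
geodesic ray visits all but finitely many of them. For the graph distance this
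is a theorem of Baur, Miermont and Richier, which lies at the border between
recurrence and transience and was obtained from an exact formula. Our proof
uses stationarity and the spatial Markov property instead. It also yields the
confluence of all first-passage geodesic rays in the uniform infinite planar
quadrangulation. In both models, there is a single horofunction and no
bi-infinite geodesic.
\end{abstract}

\section{Introduction}
The uniform infinite planar quadrangulation $\UIPQ$~\cite{Kr} and its
half-planar version $\UIHPQ$~\cite{CuMi} are two basic models of discrete
random surfaces. Their geodesic rays for the graph distance are well
understood. Curien, M\'enard and Miermont~\cite{CMM} showed that the rays of
the $\UIPQ$ are funnelled through an infinite set of vertices, and Caraceni and
Curien~\cite{CaCu} proved this for the $\UIHPQ$. Answering a question of
Curien, Baur, Miermont and Richier~\cite{BMR} then found infinitely many such
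vertices on the boundary.

The last result is a borderline one. The leftmost ray is on the right part of
the boundary at time $i$ with probability $1/(i+1)$, and it keeps returning
because the harmonic series diverges. This value comes from an exact solution.
As pointed out in~\cite{BMR}, even the sharp asymptotics of the underlying
label distribution would leave the question undecided. Moreover, all three
works rely on a bijection that encodes the graph distance and no other metric.
One would like to know whether these properties belong to the random surface,
or only to one solvable metric on it.

The standard test is first-passage percolation. Fix $0<a\le b<\infty$ and any
probability law on $[a,b]$. Given the map, let the edges have independent
lengths $\omega_e$ with this law, and let $d$ be the resulting metric on the
vertices. From now on, geodesics refer to $d$. A \emph{geodesic ray} is a
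one-sided infinite path whose finite subpaths are geodesics. Let $\rho$ be the
root vertex. We call a vertex $v$ a \emph{confluence point} if, for all but
finitely many vertices $z$, every geodesic from $\rho$ to $z$ visits $v$.

\begin{thm}\label{thm:half}
Almost surely, both the left and the right part of the boundary of the
$\UIHPQ$ contain infinitely many confluence points, and every geodesic ray,
whatever its starting vertex, visits all but finitely many confluence points.
Moreover, there is $c>0$ such that for $t\ge1$,
\[
\P\big(\text{some confluence point $v$ on the boundary has }
t\le d(\rho,v)\le t+3b\big)\ge \frac ct .
\]
\end{thm}

By~\cite{BMR}, the order $1/t$ cannot be improved when $a=b$. Our method
applies in the full plane as well.

\begin{thm}\label{thm:plane}
Almost surely, the $\UIPQ$ has infinitely many confluence points, and every
geodesic ray visits all but finitely many of them. Moreover, there is $c>0$
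such that for all large $t$,
\[
\P\big(\text{some confluence point $v$ has }t\le d(\rho,v)\le t+3b\big)\ge c .
\]
\end{thm}

\begin{corollary}\label{cor}
The following holds almost surely in both models.
\begin{enumerate}
\item[(i)] There is no bi-infinite geodesic.
\item[(ii)] For all vertices $x,y$, the function $z\mapsto d(x,z)-d(y,z)$ is
constant outside a finite set.
\item[(iii)] If the law of the lengths has no atom, then exactly one geodesic
ray starts from each vertex, and any two of these rays eventually coincide.
\end{enumerate}
\end{corollary}

For lengths of this kind, Curien and Le Gall~\cite{CLG2} (triangulations) and
Leh\'ericy~\cite{Le} (quadrangulations) proved that $d$ is asymptotically
proportional to the graph distance. Such statements have an error $o(R)$ at
scale $R$. They cannot tell whether two paths meet, or whether a path touches
the boundary. Finer information is available for exponential lengths on the
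dual map, where lack of memory makes the model solvable~\cite{CLG1,Ka}. To our
knowledge, the results above are the first to establish exact confluence, or
returns to the boundary, for a general law of the lengths on a random planar
map. For comparison, a proof of the absence of bi-infinite geodesics on $\Z^2$
was announced only recently~\cite{OA}.

Our proof also explains the order $1/t$. The ball of radius $t$ has a frontier
of length about $t^2$, and the map beyond it is a new $\UIHPQ$. The distance
to infinity fluctuates by about $\sqrt\ell$ along a boundary interval of length
$\ell$. Stationarity then forces its minimum to be at the end of the interval
with probability of order $\ell^{-1/2}$, which is $1/t$ when $\ell=t^2$. Only
orders of magnitude enter this argument, and these are not affected by the edge
lengths.

We borrow several ideas. The passage from an expected minimum to a persistence
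probability is due to Molchan~\cite{Mo}; see also~\cite{AGP}. Busemann
functions along a boundary were built from crossings of paths
in~\cite{AW,ADH}. The two-color competition of Section~\ref{sec:plane} goes
back to~\cite{HP}, and the peeling process we use is that of Budd~\cite{Bu}.

\section{Infinite quadrangulations with random edge lengths}
Throughout, $c$ and $C$ are positive constants that depend only on the law of
the lengths and may change from line to line. A property holds for \emph{far}
$z$ if it holds for all but finitely many vertices $z$. We write $z\to\infty$
in the same sense.

\subsection{Quadrangulations with a boundary}
Let $Q^{(p)}$ be the uniform infinite quadrangulation with a boundary of length
$2p$, not necessarily simple. Its local limit as $p\to\infty$ is the $\UIHPQ$
$Q^{(\infty)}$~\cite{CuMi}. The $\UIPQ$ is $Q^{(2)}$, with its root face as the
outer face. These maps are locally finite and one-ended.

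A \emph{corner} will mean a corner of the outer face. We number the corners
from left to right by $\Z/2p\Z$ or by $\Z$, and write $x_i$ for the vertex at
corner $i$, so that $\rho=x_0$. The laws are invariant under shifts and under
reflection of this numbering. As an argument of $d$, a corner stands for its
vertex, and $d(S,z)$ is the minimal distance from a set $S$ to $z$.

Let $i<j<k$ in the $\UIHPQ$. By planarity, a path from $x_i$ to $x_k$ shares a
vertex with every path from $x_j$ to $x_l$, $l>k$. By one-endedness, it also
shares a vertex with every path from $x_j$ to a far vertex. Switching two
geodesics at a common vertex gives
\begin{equation}\label{eq:cross}
d(x_i,z)+d(x_j,x_k)\le d(x_i,x_k)+d(x_j,z)
\qquad\text{if $z=x_l$ with $l>k$, or $z$ is far.}
\end{equation}

We next state the spatial Markov property~\cite{Bu,Cu}. Put
\[
q_k=4^{-k-1}\frac{(2k)!}{k!\,(k+2)!},\qquad h(p)=2p\,4^{-p}\binom{2p}{p}.
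\]
Then $q_k\asymp(k+1)^{-5/2}$, $\sum_{k\ge0}q_k=1/6$ and
$\sum_{k\ge0}(k+1)q_k=1/3$. The function $h$ is increasing, and
$h(p)\asymp\sqrt p$. Let $u$ be a corner of $Q^{(p)}$, let $u^+$ be the next
one, and let $e$ be the edge between them. Delete $e$ and keep the infinite
component. There are three cases.
\begin{itemize}
\item[(F)] With probability $\frac23h(p+1)/h(p)$, the edge $e$ borders a
quadrangle, which is absorbed into the outer face. Two new corners appear
between $u$ and $u^+$.
\item[(R)] For $0\le k\le p-2$, with probability $q_kh(p-k-1)/h(p)$, the edge
$e$ is a bridge, and $u^+$ lies in a finite component of perimeter $2k$. The
$2k+2$ sides of the outer face that follow $u$ disappear, and $u$ merges with
the corner at which they end.
\item[(L)] With the same probability, $e$ is a bridge, and $u$ lies in a finite
component of perimeter $2k$. The $2k+2$ sides that precede $u^+$ disappear, and
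$u^+$ merges with the corner at which they begin.
\end{itemize}
Given the case and the removed part, the remaining map has the law of
$Q^{(p')}$, where $2p'$ is its perimeter. Letting $p\to\infty$ gives the same
statement for the $\UIHPQ$, with the ratios of $h$ replaced by $1$.

Let $Y$ be the number of sides that disappear, so that $Y=1$ in case (F) and
$Y=2k+2$ otherwise. Then $\E[Y^{5/4}]\le C$, uniformly in $p\le\infty$. For
$p\ge2$, case (L) has probability at least $1/12$.

\subsection{Distances along the boundary of the $\UIHPQ$}
The following estimates are all that we take from the labeled tree encoding.

\begin{lemma}\label{lem:dist}
In the $\UIHPQ$, the following holds.
\begin{enumerate}
\item[(i)] $\E[d(x_0,x_k)]\le C\sqrt k$ for $k\ge1$.
\item[(ii)] The variables $t^{-2}\max\{|j|:d(\rho,x_j)\le t\}$, $t\ge1$, are
tight.
\item[(iii)] For large $\ell$, with probability at least $c$, there is
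$j\in[1,\ell]$ such that $d(\rho,z)\ge d(x_j,z)+c\sqrt\ell$ for far $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the construction recalled in~\cite[Section 2.2]{BMR}. It starts from a
two-sided simple random walk $\beta$, with an independent labeled tree of root
label $\beta(i)$ at each down-step $i$. The vertices of the map are those of
the trees. Labels change by one along every edge of the map, and $x_i$ has
label $\beta(i)$. From $x_i$ starts an infinite path $\gamma_i$ with decreasing
labels. For each $m\le\beta(i)$, it visits the first vertex with label $m$ in
the contour of the trees at positions $\ge i$.

For $i<j$, let $\mu_{ij}$ be the minimum of $\beta$ on $[i,j]$ and of the
labels of the trees at positions in $[i,j)$. The paths $\gamma_i$ and
$\gamma_j$ have met by the time they reach the label $\mu_{ij}-1$. They thus
provide a path $\Gamma_{ij}$ from $x_i$ to $x_j$ with at most
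$\beta(i)+\beta(j)-2\mu_{ij}+2$ edges, whose labels are at most
$\beta(i)\vee\beta(j)$.

(i) A tree reaches $m$ units below its root label with probability
$2/((m+1)(m+2))$, see the proof of~\cite[Proposition 1]{BMR}. Hence
$\E|\mu_{0k}|\le C\sqrt k$.

(ii) For $0<i<j$, every path from $\rho$ to $x_j$ meets $\gamma_i$. Therefore
$d(\rho,x_j)\ge -a\min_{[0,j]}\beta$. The same holds on the left, and hitting
times of $\beta$ scale quadratically.

(iii) Let $H_s\ge0$ and $H'_s\le0$ be the times closest to $0$ at which
$\beta=-s$. Write $-s-\Delta_s$ and $-s-\Delta'_s$ for the minimal labels of
the trees on $[H_s,H_{s+1})$ and $[H'_{s+1},H'_s)$. These variables are
independent. By~\cite[Proposition 1]{BMR}, each of them is at least $m\ge1$
with probability at most $1/(m+1)$.

Let $r$ be large, $m=\lfloor ar/(8b)\rfloor$, $i=H'_r$ and $j=H_r$. Then
\[
\P(\mu_{ij}\ge-r-m)\ge\prod_{s=0}^{r-1}\Big(1-\frac1{r+m+2-s}\Big)^2
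=\Big(\frac{m+2}{r+m+2}\Big)^2\ge c_0>0 .
\]
On this event, $\Gamma_{ij}$ has at most $2m+2$ edges and is at distance at
least $ar$ from $\rho$. It meets every path from $\rho$ to a far $z$, so that
\[
d(\rho,z)\ge ar-b(2m+2)+d(x_j,z)\ge ar/2+d(x_j,z).
\]
Finally, take $r=\lfloor\varepsilon\sqrt\ell\rfloor$, with $\varepsilon$ so
small that $\P(H_r>\ell)\le c_0/2$.
\end{proof}

\subsection{Peeling along Dijkstra's algorithm}\label{sec:peel}
We define maps $Q_0\supset Q_1\supset\cdots$, where $Q_0=Q^{(p)}$ and
$p\le\infty$, together with a value $w_n(u)\in(-\infty,\infty]$ for each corner
$u$ of $Q_n$. Let $d_n$ be the metric defined by the paths of $Q_n$. Initially,
corner $0$ has value $0$ and all others have value $\infty$. In the proof of
Proposition~\ref{prop:buseplane} only, corner $1$ will also have a finite
value. The corners with a finite initial value are the \emph{sources}. We set
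\[
D(z)=\min_u\{w_0(u)+d(u,z)\},\qquad t_n=\min_uw_n(u).
\]

Step $n$ goes as follows. Choose a corner $u$ with $w_n(u)=t_n$, by a fixed
rule which keeps the corner of the previous step if it still exists. Let $e$ be
the edge from $u$ to $u^+$. Reveal $\omega_e$, and replace the value of $u^+$
by its minimum with $t_n+\omega_e$. Then delete $e$, and let $Q_{n+1}$ be the
infinite component. New corners get the value $\infty$. When two corners merge,
the smaller value is kept. If a finite component is cut off, we reveal it
together with its edge lengths.

Let $\cF_n$ be the information revealed before step $n$, and let $Y_n$ be the
number of sides that disappear at step $n$. By the Markov property, at every
finite stopping time $n$ and given $\cF_n$, the map $Q_n$ is a copy of
$Q^{(p')}$ for the current perimeter $2p'$, with i.i.d.\ edge lengths.

The chosen corner survives steps of type (F) and (R). A step of type (L)
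removes its vertex from the map. We call the run of steps made at one vertex a
\emph{round}. The number of steps left in a round has an exponential tail,
uniformly in the past.

The sources are declared \emph{active}, and so is every corner that is created,
merged, or used as $u^+$. Active corners form an interval and include all
corners of finite value.

\begin{lemma}\label{lem:expl}
The exploration has the following properties.
\begin{enumerate}
\item[(i)] $D(z)=\min_u\{w_n(u)+d_n(u,z)\}$ for $z\in Q_n$. In particular,
$D\ge t_n$ on $Q_n$, with equality at the chosen corner. Also,
$t_n\le t_{n+1}\le t_n+b$, and $t_n\to\infty$ almost surely.
\item[(ii)] $D\le t_n+2b$ at the active corners of $Q_n$. Every path from a
source to a vertex of $Q_n$ ends with a path of $Q_n$ that starts at an active
corner.
\item[(iii)] The number of rounds containing a step $m\ge n$ with $t_m<t_n+a$
is at most the number of corners with finite $w_n$.
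\end{enumerate}
\end{lemma}
\begin{proof}
(i) Each finite value is the initial value of a source plus the length of a
path from it. This gives the inequality $\le$.

For the converse, argue by induction. Take an optimal corner and an optimal
path in $Q_n$ for $z\in Q_{n+1}$. If the path avoids $e$, it is still available
in $Q_{n+1}$. If it crosses $e$ towards $u^+$, it arrives there at a time at
least $t_n+\omega_e\ge w_{n+1}(u^+)$. If it crosses $e$ towards $u$, it arrives
at a time at least $t_n=w_{n+1}(u)$. In both cases the rest of the path lies in
$Q_{n+1}$.

One of $u$, $u^+$ survives with a value at most $t_n+b$, which bounds
$t_{n+1}$. Finally, rounds are finite, they take place at distinct vertices,
and balls are finite. Hence $t_n\to\infty$.

(ii) A corner that becomes active is within two edges of the chosen vertex.
Moreover, an active corner disappears only together with its vertex. So every
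vertex of $Q_n$ that is a source or an endpoint of a deleted edge has an active
corner.

(iii) From step $n$ on, no value smaller than $t_n+a$ is created. Each of the
rounds in question destroys one such value.
\end{proof}

We close this section with two elementary facts.

\begin{lemma}\label{lem:div}
Let $Z_k>0$ be random variables and $a_k>0$ constants with $\sum a_k=\infty$.
If the variables $a_k/Z_k$ are tight, then $\sum Z_k=\infty$ almost surely.
\end{lemma}
\begin{proof}
Suppose that $A=\{\sum Z_k\le M\}$ has probability $\eta>0$. Choose
$\varepsilon>0$ such that $\P(Z_k<\varepsilon a_k)\le\eta/2$ for all $k$. Then
$M\ge\sum\E[Z_k;A]\ge\frac12\varepsilon\eta\sum a_k$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:splice}
If a geodesic ray $\gamma'$ has infinitely many vertices in common with a
geodesic ray $\gamma$ from $\rho$, then $\gamma'$ visits all but finitely many
confluence points.
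\end{lemma}
\begin{proof}
Fix a common vertex $y$, and let $v$ be a confluence point with
$d(\rho,v)>d(\rho,y)$. For a far common vertex $z$, follow $\gamma$ from $\rho$
to $y$ and then $\gamma'$ from $y$ to $z$. This path is a geodesic. It
therefore visits $v$, and it does so after $y$.
\end{proof}

Note that a geodesic ray from $\rho$ exists by compactness, and that it visits
every confluence point.

\section{Proof of the main result}
In this section we work in the $\UIHPQ$. Here is the \textbf{strategy}. We
first show that the endpoint of a boundary interval of length $\ell$ is its
closest point to infinity with probability of order $\ell^{-1/2}$. We apply
this to the interval of active corners, at moments when the exploration works
at its right end. Each such moment starts a trial, and a successful trial
produces a confluence point on the boundary.

A trial started at time $t$ succeeds with probability of order $1/t$, but a
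failure takes some time to be noticed. We show that this delay has a tail of
order at most $1/s$. About $t/\log t$ trials can thus be made one after the
other before time $t$, and the divergence of $\sum1/(t\log t)$ ensures that one
of them succeeds.

\begin{prop}\label{prop:buse}
Almost surely, the limit $B(x_i)=\lim_{z\to\infty}\big(d(x_i,z)-d(\rho,z)\big)$
exists for all $i\in\Z$.
\end{prop}
\begin{proof}
By shift invariance, it is enough to consider $\delta(z)=d(x_0,z)-d(x_1,z)$.
Let $\delta^+$ and $\delta^-$ be its upper and lower limits as $z\to\infty$.
By~\eqref{eq:cross}, $\delta^+\le\delta(x_j)$ for all $j\ge2$, so that
$\delta(x_j)\to\delta^+$ as $j\to+\infty$. Symmetrically,
$\delta(x_j)\to\delta^-$ as $j\to-\infty$. Summing $k$ shifted copies of these
limits and using Lemma~\ref{lem:dist}(i), we get
\[
k\,|\E\delta^\pm|\le\E[d(x_0,x_k)]\le C\sqrt k .
\]
Thus $\E\delta^+=\E\delta^-=0$, and $\delta^+=\delta^-$ almost surely.
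\end{proof}

For $\ell,k\ge1$, put $S_\ell=\{-\ell,\dots,-1\}$ and
\[
G(\ell,k)=d(S_\ell,x_k)-d(x_0,x_k)\le b .
\]
This quantity is nonincreasing in $\ell$. By~\eqref{eq:cross}, it is also
nonincreasing in $k$, with limit $G(\ell,\infty)=\min_{S_\ell}B-B(x_0)$. The
next proposition replaces the exact computation of~\cite{BMR}.

\begin{prop}\label{prop:corner}
For $1\le k\le\ell$,
\[
\P\big(G(\ell,\infty)>0\big)\ge c\,\ell^{-1/2}
\qquad\text{and}\qquad
\P\big(G(\ell,k)>0\big)\le C\,k^{-1/2}.
\]
\end{prop}
\begin{proof}
Let $g(\ell,k)=\E[G(\ell,k)_+]$. This is the expected decrease of the distance
to a target when an interval of $\ell$ corners is extended by one corner to the
right. Extending $\{0\}$ to $[0,k]$, with target $x_{k+1}$, gives
\begin{equation}\label{eq:g}
k\,g(k,k)\le\sum_{r=1}^kg(r,k+1-r)
=\E\big[d(x_0,x_{k+1})-d([0,k],x_{k+1})\big]\le C\sqrt k .
\end{equation}
In particular, $g(r,\infty)\le Cr^{-1/2}$. With the target at infinity, the
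same telescoping sum and Lemma~\ref{lem:dist}(iii) give, for large $n$,
\[
\sum_{r=1}^ng(r,\infty)=\E\Big[B(x_0)-\min_{0\le j\le n}B(x_j)\Big]\ge c\sqrt n .
\]
Taking $n=\Lambda\ell$ and using monotonicity, we obtain
$c\sqrt{\Lambda\ell}\le C\sqrt\ell+\Lambda\ell\,g(\ell,\infty)$. For a large
constant $\Lambda$, this yields $g(\ell,\infty)\ge c\ell^{-1/2}$. The first
claim follows because $G\le b$.

The second claim does not follow directly from~\eqref{eq:g}, since $G$ could be
positive but tiny. We amplify it by performing the first round of the
exploration. Let $N$ be its number of steps, let $I$ be the active interval of
$Q_N$, and put $\bar Y=Y_0+\dots+Y_{N-1}$. Then $\E\bar Y\le C$,
$|I|\le1+3\bar Y$ and $t_N\ge a$.

Suppose that $\bar Y\le k/2$. The corners of $S_\ell$ that remain in $Q_N$ and
are inactive form an interval $S'$ of at least $k/2$ corners, immediately to
the left of $I$. Corner $k$ is at least $k/2$ positions to the right of $I$. If
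$G(\ell,k)>0$, then by Lemma~\ref{lem:expl}(i),
\[
d_N(S',x_k)\ge d(S_\ell,x_k)>d(x_0,x_k)\ge a+d_N(I,x_k).
\]
So adding $I$ to $S'$ decreases the distance to $x_k$ in $Q_N$ by at least $a$.
On the other hand, add the corners of $I$ one at a time. Given $\cF_N$, the
expected decrease is at most $|I|\,g(\lceil k/2\rceil,\lceil k/2\rceil)$. By
Markov's inequality and~\eqref{eq:g},
\[
\P\big(G(\ell,k)>0\big)\le\P(\bar Y>k/2)+C\,\E|I|\,k^{-1/2}\le Ck^{-1/2}.
\qedhere
\]
\end{proof}

We now run the exploration from $\rho$, so that $D=d(\rho,\cdot)$. Let $\ell_n$
be the number of active corners of $Q_n$, and set
\[
\lambda^*(t)=\max\{\sqrt{\ell_n}:t_n\le t\}.
\]
The two extreme active corners sit at vertices $x_{-R_n^-}$ and $x_{R_n^+}$ of
the original boundary, where $R^\pm_n$ are the numbers of original sides that
have disappeared on each side.

\begin{lemma}\label{lem:tight}
The variables $\lambda^*(t)/t$, $t\ge1$, are tight.
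\end{lemma}
\begin{proof}
We have $\ell_n=1+X_n+R_n^-+R_n^+$, where $X$ moves by $+2$ at a step of type
(F) and by $-Y_n$ otherwise. The increments of $X$ are i.i.d.\ and centered,
with a tail of order $k^{-3/2}$. Hence $N^{-2/3}\max_{n\le N}X_n$ is tight.

Let $\Lambda$ be large and $N=\Lambda^{5/4}t^3$. Outside an event whose
probability tends to $0$ as $\Lambda\to\infty$, uniformly in $t$, we have
\[
\max_{n\le N}X_n\le\Lambda t^2/3
\qquad\text{and}\qquad
\max_{n:\,t_n\le t}(R_n^-+R_n^+)\le\Lambda t^2/3 .
\]
The second bound comes from Lemmas~\ref{lem:dist}(ii) and~\ref{lem:expl}(ii).

Let $T$ be the first $n$ with $\ell_n>\Lambda t^2$. If both bounds hold and
$t_T\le t$, then $T>N$. Now cut $[0,t]$ into windows of length $a$ and apply
Lemma~\ref{lem:expl}(iii) in each of them. The expected number of steps $n<T$
with $t_n\le t$ is at most $C\Lambda t^3$. Hence
$\P(t_T\le t,\,T>N)\le C\Lambda^{-1/4}$.
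\end{proof}

We call step $n$ an \emph{opportunity} if the chosen corner is the rightmost
active corner. Its vertex then lies on the right part of the original boundary.

\begin{lemma}\label{lem:opp}
For every $n$, there is an opportunity $m\ge n$ with $t_m\le t_n+2b$.
\end{lemma}
\begin{proof}
Consider the side that follows the rightmost active corner of $Q_n$, and let
$m$ be the step at which it disappears. The vertex of that corner belongs to
$Q_m$, so $t_m\le t_n+2b$ by Lemma~\ref{lem:expl}. Either this side is the one
that follows the chosen corner, and $m$ is an opportunity. Or it disappears in
a step of type (R), and then $m+1$ is an opportunity with $t_{m+1}=t_m$.
\end{proof}

Let $n$ be a stopping time which is an opportunity. Number the corners of $Q_n$
so that the chosen one is $0$, and write $y_k$ for the vertex at corner $k$.
The other active corners form the set $S=S_{\ell_n-1}$. Let $G_n$ be the
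function $G(\ell_n-1,\cdot)$ computed in $Q_n$, with $G_n=\infty$ if $S$ is
empty.

The \emph{trial} started at $n$ \emph{succeeds} if $G_n(\infty)>0$. An index
$k\ge1$ is \emph{lost} if $G_n(k)\le0$, in which case all larger indices are
lost too. The trial \emph{ends} at time
\[
\sigma=t_n+2b+\min\{d_n(S,y_k):k\text{ is lost}\}\in(t_n,\infty].
\]
By Lemma~\ref{lem:expl}(i), a lost index satisfies $D(y_k)\ge t_n+d_n(S,y_k)$.
Thus
\begin{equation}\label{eq:sigma}
\sigma\le D(y_k)+2b\qquad\text{for every lost }k .
\end{equation}

We also have $\{\sigma<t_m\}\in\cF_m$ for $m\ge n$. Indeed, this event depends
only on the paths of $Q_n$ that start at an active corner and have length less
than $t_m-t_n-2b$. All vertices of such paths satisfy $D<t_m$. They are not in
$Q_m$, so all their edges have been revealed before step $m$.

\begin{prop}\label{prop:trial}
If the trial succeeds, then $\sigma=\infty$ and $y_0$ is a confluence point.
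Moreover, with $\lambda=\sqrt{\ell_n}$ and for $0<s\le\lambda$,
\[
\P(\text{success}\mid\cF_n)\ge\frac c\lambda,\qquad
\P(\sigma=\infty\mid\cF_n)\le\frac C\lambda,\qquad
\P(\sigma>t_n+s\mid\cF_n)\le\frac Cs .
\]
\end{prop}
\begin{proof}
In case of success, no index is lost, and $d_n(S,z)>d_n(y_0,z)$ for far $z$. By
Lemma~\ref{lem:expl}, a path from $\rho$ to such a $z$ that avoids $y_0$ has
length at least
\[
t_n+d_n(S,z)>t_n+d_n(y_0,z)\ge D(z).
\]
So $y_0$ is a confluence point. The first two bounds are
Proposition~\ref{prop:corner}, applied in $Q_n$.

For the third one, write $f(s)=\P(\sigma>t_n+s\mid\cF_n)$. Let
$s_0\le s\le\lambda$, where $s_0\ge10b$ is a large constant. Let $m$ be the
first step with $t_m>t_n+s$, so that $t_m\le t_n+s+b$. The event
$A=\{\sigma\ge t_m\}$ belongs to $\cF_m$. It contains $\{\sigma>t_n+2s\}$, and
its conditional probability given $\cF_n$ is at most $f(s)$.

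The rightmost active corner of $Q_m$ is at a vertex $y_j$ with $j\ge0$, and the
next corners are at $y_{j+1},y_{j+2},\dots$ Put
$k=\lceil\varepsilon s^2\rceil$. For a small constant $\varepsilon$, we have
$k\le\ell_n-1$, and Lemma~\ref{lem:dist}(i) applied in $Q_m$ gives
\[
\P\big(d_m(y_j,y_{j+k})>s/2\mid\cF_m\big)\le1/4 .
\]
Suppose that $d_m(y_j,y_{j+k})\le s/2$ and that $k$ is lost. Then $j+k$ is
lost, and~\eqref{eq:sigma} gives
\[
\sigma\le(t_m+2b)+s/2+2b\le t_n+2s .
\]
Together with Proposition~\ref{prop:corner}, this shows that
\[
f(2s)\le\tfrac14f(s)+\P(k\text{ is not lost}\mid\cF_n)\le\tfrac14f(s)+C/s .
\]
In other words, $2sf(2s)\le\frac12sf(s)+2C$. Since $sf(s)\le2s_0$ for
$s\le2s_0$, iteration shows that $sf(s)$ is bounded on $(0,\lambda]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Fix $N$, and let $T_1$ be the first opportunity from step $N$ on. If
$T_i<\infty$, start a trial at $T_i$, with end $\sigma_i$. Let $T_{i+1}$ be the
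first opportunity $m$ with $t_m>\sigma_i$, or $T_{i+1}=\infty$ if
$\sigma_i=\infty$. The $T_i$ are stopping times. Put
\[
\lambda_i=\sqrt{\ell_{T_i}},\qquad
\tau_i=t_{T_{i+1}}-t_{T_i}\le\sigma_i-t_{T_i}+3b,
\]
where the inequality comes from Lemma~\ref{lem:opp}, and $\tau_i=\infty$ if
$\sigma_i=\infty$. All sums below are over the $i$ with $T_i<\infty$.

\emph{Step 1: almost surely, some trial never ends.} At most one of these
trials succeeds, so Proposition~\ref{prop:trial} gives $\E\sum_i1/\lambda_i\le C$.
Let $\phi(x)=x\log(2+x)$. By the tail bound in the same proposition,
\[
\E\sum_i\mathbf 1_{\{\tau_i>\lambda_i\}}
+\E\sum_i\frac{\tau_i\wedge\lambda_i}{\phi(\lambda_i)}
\le C\,\E\sum_i\frac1{\lambda_i}<\infty .
\]
Suppose that all trials end. Then $\sum_i\tau_i/\phi(\lambda_i)<\infty$, and
the intervals $[t_{T_i},t_{T_{i+1}})$ cover a half-line. On the $i$th interval,
$\lambda^*\ge\lambda_i$. Hence
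\[
\int_1^\infty\frac{dt}{\phi(\lambda^*(t))}<\infty .
\]
But $\sum_k1/\phi(k)=\infty$. By Lemmas~\ref{lem:tight} and~\ref{lem:div}, this
integral is almost surely infinite.

\emph{Step 2: confluence points on the boundary.} By
Proposition~\ref{prop:trial}, the conditional probability that a trial succeeds
is at least $c$ times the conditional probability that it never ends. Summing
over $i$ and using Step 1,
\[
\P(\text{one of the trials succeeds}\mid\cF_N)
\ge c\,\P(\text{one of them never ends}\mid\cF_N)=c .
\]
Let $A_N$ be the event that the trial started at some opportunity $n\ge N$
succeeds. We have shown that $\P(A_N\mid\cF_n)\ge\P(A_n\mid\cF_n)\ge c$ for
$n\ge N$. Since $t_n\to\infty$, the $\sigma$-fields $\cF_n$ generate the whole
map with its lengths. By L\'evy's zero-one law, $\P(A_N)=1$ for all $N$. So the
right part of the boundary contains infinitely many confluence points. By
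reflection, so does the left part.

\emph{Step 3: arbitrary rays.} Let $\gamma$ be a geodesic ray from $\rho$, and
let $\gamma'$ be any geodesic ray, starting from $y$ say. Let $r>d(\rho,y)$. By
Step 2, $\gamma$ contains a segment that joins the left part of the boundary to
the right part and stays at distance at least $r$ from $\rho$. This segment
meets every path from $\rho$ to a far vertex, but not a geodesic from $\rho$ to
$y$. It must therefore meet $\gamma'$. As $r$ is arbitrary,
Lemma~\ref{lem:splice} applies.

\emph{Step 4: the lower bound.} The first opportunity $n$ with $t_n\ge t$
satisfies $t_n\le t+3b$. The trial started there succeeds with probability at
least $c\,\E[1/\lambda^*(t+3b)]$, which is at least $c/t$ by
Lemma~\ref{lem:tight}.
\end{proof}

\section{Extension to the uniform infinite planar quadrangulation and further
remarks}\label{sec:plane}
We now explore $Q^{(p)}$ with $p<\infty$, and $\ell_n$ denotes the perimeter of
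$Q_n$. The law of this Markov chain does not depend on how the corners are
chosen. It is transient, and after rescaling by $n^{2/3}$ it converges to a
$3/2$-stable process conditioned to stay positive~\cite{Bu,Cu}. We only use
that $\ell_n\to\infty$ and that $n^{-2/3}\max_{m\le n}\ell_m$ is tight.

Call $n$ \emph{regular} if all corners of $Q_n$ are active and $\ell_n$ exceeds
a large constant. Almost surely, all large $n$ are regular. Let $K\ge1$ bound
$\E[Y_m\mid\cF_m]$, and put $\varepsilon=1/(32K)$. For a regular stopping time
$n$ with $\ell_n=\ell$, and for $\eta\le\varepsilon$, define
\[
A_\eta=\Big\{\sum_{n\le m<n+\lfloor\eta\ell\rfloor}Y_m\le4K\eta\ell\Big\}.
\]
By Markov's inequality, $\P(A_\eta\mid\cF_n)\ge3/4$. On $A_\eta$, at most
$\ell/8$ sides disappear during these steps, so some active corner of $Q_n$
survives. By Lemma~\ref{lem:expl}, on $A_\eta$ we then have
\begin{equation}\label{eq:window}
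\ell/2\le\ell_m\le2\ell\quad\text{and}\quad t_m\le t_n+2b
\qquad\text{for }n\le m\le n+\lfloor\eta\ell\rfloor .
\end{equation}

The proof of Proposition~\ref{prop:buse} is not available on a cyclic boundary.
We use a competition instead, which is decided by a single large jump.

\begin{prop}\label{prop:buseplane}
Almost surely, the limit $B(x_i)=\lim_{z\to\infty}\big(d(x_i,z)-d(\rho,z)\big)$
exists for every corner $i$ of $Q^{(p)}$.
\end{prop}
\begin{proof}
By shift invariance, we may take $i=1$. Fix a rational $\theta$. Start the
exploration with the value $0$ at corner $0$, colored red, and the value
$\theta$ at corner $1$, colored blue. When the value of $u^+$ is lowered, it
takes the color of $u$. In a merger, the color goes with the value that is
kept, and the chosen corner wins ties. A step has the color of its chosen
corner.

If blue disappears, Lemma~\ref{lem:expl}(i) gives
$d(x_0,z)\le\theta+d(x_1,z)$ for far $z$. If red disappears, the opposite
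inequality holds. As $\theta$ is an arbitrary rational, it suffices to show
that almost surely one color disappears.

The rules keep the two colors from interlacing along the boundary. While both
are present, define the \emph{territory} of a color as the largest interval
that contains all its corners and none of the other color. The two territories
cover the boundary. If both colors survive step $m$, each territory loses at
most $Y_m+1\le2Y_m$ corners.

Let $n$ be a regular stopping time and $\ell=\ell_n$. We claim that
\begin{equation}\label{eq:kill}
\P(\text{at most one color is left in $Q_{n+\ell}$}\mid\cF_n)\ge c\,\ell^{-1/2}.
\end{equation}
Call a step $m\ge n$ \emph{$\delta$-good} if both colors are present,
$\ell/2\le\ell_m\le2\ell$, and the territory of the color of the step has at
least $\delta\ell$ corners. This territory then extends over at least
$\delta\ell/2-1$ corners on one side of the chosen corner. For every $p'$ with
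$\delta\ell/8\le2p'\le\delta\ell/4$, one outcome of type (R) or (L) leaves
exactly $2p'$ corners, all taken from the territory. Its probability is at
least $c\sqrt\delta\,\ell^{-5/2}$. So a $\delta$-good step eliminates the other
color with conditional probability at least $c\,\delta^{3/2}\ell^{-3/2}$.

To prove~\eqref{eq:kill}, it is therefore enough to find a constant $\delta>0$
with the following property. With conditional probability at least $1/2$,
either a color disappears within $\ell$ steps, or at least $c\ell$ of these
steps are $\delta$-good.

Say that the red territory has at least $\ell/2$ corners in $Q_n$. On
$A_\varepsilon$, and as long as both colors survive, all red steps among the
next $\lfloor\varepsilon\ell\rfloor$ are $\frac14$-good. To control the blue
steps, note that the proof of Lemma~\ref{lem:expl}(iii) applies to blue rounds
and blue corners. Moreover, only a blue step can increase the number of blue
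corners, and it does so by at most one. Iterate over $\lfloor2b/a\rfloor+1$
windows of length $a$. The expected number of blue steps $m\ge n$ with
$t_m\le t_n+2b$ is then at most $K'$ times the number of blue corners of $Q_n$,
for a constant $K'\ge1$. Put $\delta=\varepsilon/(32K')$ and distinguish two
cases.
\begin{itemize}
\item If $Q_n$ has at most $2\delta\ell$ blue corners, then with probability at
least $3/4$ there are at most $\varepsilon\ell/4$ such blue steps. If
$A_\varepsilon$ also holds and both colors survive, \eqref{eq:window} leaves at
least $\varepsilon\ell/2$ red steps, all of them $\delta$-good.
\item Otherwise, both territories have at least $2\delta\ell$ corners. Take
$\eta=\delta/(8K)$. On $A_\eta$, if both colors survive, the next
$\lfloor\eta\ell\rfloor$ steps are all $\delta$-good.
\end{itemize}
This proves~\eqref{eq:kill}.

Finally, set $n_0=0$ and $n_{j+1}=n_j+\ell_{n_j}$. Then
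\[
\sum_j\ell_{n_j}^{-1/2}\ge\sum_n\Big(\max_{m\le n}\ell_m\Big)^{-3/2}=\infty
\]
almost surely, by Lemma~\ref{lem:div} with $a_n=1/n$. By~\eqref{eq:kill} and
the conditional Borel--Cantelli lemma, a color disappears.
\end{proof}

By shift invariance, $\rho$ minimizes $B$ on the boundary with probability at
least $1/(2p)$. We need it to do so with a fixed margin.

\begin{prop}\label{prop:margin}
For large $p$, with probability at least $c/p$, every boundary vertex
$x\ne\rho$ of $Q^{(p)}$ satisfies $B(x)\ge B(\rho)+a$.
\end{prop}
\begin{proof}
Put $M=a+2b$. In $Q^{(\ell/2)}$, consider an interval $I$ of $L$ corners. Let
$\pi_\ell(L)$ be the probability that $B>\min_IB+M$ at all corners outside $I$.
It is nondecreasing in $L$. Disjoint intervals give disjoint events, so
$\pi_\ell(L)\le2L/\ell$. We first show that there is a constant $L$ such that,
for every large even $\ell$,
\begin{equation}\label{eq:pi}
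\pi_{\ell'}(L)\ge\frac1{2\ell}
\qquad\text{for some even $\ell'$ with }|\ell'-\ell|\le L .
\end{equation}

Explore $Q^{(\ell/2)}$ from $\rho$ up to the first step $N$ with $t_N>M$. At
step $n$, at most $n+1$ corners have a finite value. Applying
Lemma~\ref{lem:expl}(iii) in a bounded number of windows, we get
$\E[N^2]\le C$, uniformly in $\ell$. Hence $\bar Y=\sum_{n<N}Y_n$ satisfies
\[
\|\bar Y\|_{5/4}\le C\sum_{n\ge0}\P(N>n)^{4/5}\le C .
\]
Let $I$ be the active interval of $Q_N$. We have $|I|\le1+3\bar Y$ and
$\ell-\bar Y\le\ell_N\le\ell+2\bar Y$.

Suppose that $\rho$ minimizes $B$ on the boundary, and let $x$ be the vertex at
an inactive corner of $Q_N$. Then $x$ is on the original boundary, and as
$z\to\infty$,
\[
d_N(x,z)\ge d(x,z)\ge d(\rho,z)-o(1)\ge t_N+d_N(I,z)-o(1).
\]
So the event that defines $\pi_{\ell_N}(|I|)$ occurs in $Q_N$. For any integer
$r$, distinguishing the cases $\bar Y\ge\ell/2$, $r<\bar Y<\ell/2$ and
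$\bar Y\le r$, we obtain
\[
\frac1\ell\le C\ell^{-5/4}+\frac4\ell\,\E\big[1+3\bar Y;\,\bar Y>r\big]
+\max_{|\ell'-\ell|\le2r}\pi_{\ell'}(1+3r).
\]
Choose $r$ so that the middle term is at most $1/(4\ell)$ for all $\ell$. This
gives~\eqref{eq:pi} with $L=1+3r$.

Now apply~\eqref{eq:pi} to $\ell=2p+2L$. It provides $\ell'=2p+2j$ with
$L\le2j\le3L$. With probability at least $(2/3)^j$, the first $j$ steps of the
exploration of $Q^{(p)}$ are of type (F). They delete only edges incident to
$\rho$, and they create an interval $I$ of $2j$ new corners within distance
$2b$ of $\rho$. With conditional probability at least $\pi_{\ell'}(L)\ge c/p$,
every vertex $x$ of the original boundary then satisfies
\[
d_j(x,z)>d_j(I,z)+M\ge d(\rho,z)+a\qquad\text{for far }z .
\]
Let $x\neq\rho$. A path from $x$ to $z$ either lies in $Q_j$ or passes through
$\rho$. In both cases its length is at least $d(\rho,z)+a$.
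\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Explore the $\UIPQ$ from $\rho$. Say that a round starting at step $m$, at a
vertex $v$, \emph{succeeds} if the event of Proposition~\ref{prop:margin} holds
in $Q_m$ rooted at the chosen corner. In that case, by Lemma~\ref{lem:expl}(i)
and (ii),
\begin{equation}\label{eq:strong}
\text{for far $z$, every path from $\rho$ to $z$ avoiding $v$ has length at
least }d(\rho,z)+a/2 .
\end{equation}
In particular, $v$ is a confluence point.

Let $n$ be a regular stopping time and $\ell=\ell_n$. Consider the rounds that
start at a step $m\ge n$ with $\ell/2\le\ell_m\le2\ell$ and $t_m\le t_n+2b$. A
step ends its round with probability at least $1/12$ when the perimeter is at
least $4$. By~\eqref{eq:window}, the conditional expectation of the number of
these rounds is therefore at least $c\ell$. Each of them succeeds with
conditional probability at least $c/\ell$. So the expected number of successes
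is at least $c$.

On the other hand, the vertices of successful rounds are distinct and lie on a
common geodesic from $\rho$. At most $2b/a+1$ of them have their distance to
$\rho$ in $[t_n,t_n+2b]$. It follows that
\[
\P\big(\text{some round starting at a step $m\ge n$ with }t_m\le t_n+2b
\text{ succeeds}\mid\cF_n\big)\ge c .
\]
Taking for $n$ the first step with $t_n\ge t$ gives the lower bound in the
theorem. L\'evy's zero-one law shows, as in the half-plane, that infinitely
many vertices satisfy~\eqref{eq:strong}.

Let $\gamma'$ be any geodesic ray, starting from $y$ say. As $z$ moves along
$\gamma'$, the quantity $d(\rho,z)-d(y,z)$ is nonincreasing and bounded. Fix
$z_0$ on $\gamma'$ at which it exceeds its limit by less than $a/2$. Follow a
geodesic from $\rho$ to $z_0$, and then $\gamma'$ up to a later vertex $z$.
This path has length less than $d(\rho,z)+a/2$. Therefore $\gamma'$ visits
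every $v$ that satisfies~\eqref{eq:strong} and $d(\rho,v)>d(\rho,z_0)$. These
vertices lie on every geodesic ray from $\rho$, and Lemma~\ref{lem:splice}
completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorems~\ref{thm:half} and~\ref{thm:plane}, any two geodesic rays share
infinitely many vertices. This excludes a bi-infinite geodesic, whose two
halves share only one. If the law has no atom, geodesics between two given
vertices are almost surely unique, and (iii) follows.

For (ii), order the confluence points $v_1,v_2,\dots$ by their distance to
$\rho$. A ray that visits $v_i$ visits all $v_j$ with $j>i$, because
$d(\rho,z)=d(\rho,v_i)+d(v_i,z)$ for far $z$. Fix a vertex $x$. Suppose that
for every $j$, geodesics from $x$ to infinitely many vertices avoid $v_j$. By
compactness, there is a ray from $x$ that avoids $v_j$, and hence
$v_1,\dots,v_j$. A limit of these rays avoids all confluence points, which is
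impossible. So for some $j$, we have
$d(x,z)-d(\rho,z)=d(x,v_j)-d(\rho,v_j)$ for far $z$.
\end{proof}

\noindent\textbf{Concluding remarks.} Two questions are left open. First, we
expect that for every law of the lengths, a ray in the $\UIHPQ$ visits the
boundary at distance about $t$ with probability at most $C/t$. We have proved
only the lower bound. A matching upper bound by our method would need control
on the lower tail of the number of active corners.

Second, we used that the lengths are bounded away from $0$ and $\infty$, as
in~\cite{CLG2,Le}. The upper bound keeps the active corners at almost the same
distance from the root, and the lower bound controls the number of steps per
unit of time. Removing either assumption would require a substitute for
Lemma~\ref{lem:expl}(ii) or (iii).

\begin{thebibliography}{99}
\bibitem{AW} S.~E. Alm and J.~C. Wierman. Inequalities for means of restricted
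first-passage times in percolation theory. \emph{Combin. Probab. Comput.} 8,
1999.
\bibitem{ADH} A.~Auffinger, M.~Damron, and J.~Hanson. Limiting geodesics for
first-passage percolation on subsets of $\Z^2$. \emph{Ann. Appl. Probab.} 25,
2015.
\bibitem{AGP} F.~Aurzada, N.~Guillotin-Plantard, and F.~P\`ene. Persistence
probabilities for stationary increment processes. \emph{Stochastic Process.
Appl.} 128, 2018.
\bibitem{BMR} E.~Baur, G.~Miermont, and L.~Richier. Geodesic rays in the
uniform infinite half-planar quadrangulation return to the boundary.
\emph{ALEA} 13, 2016. arXiv:1605.04572.
\bibitem{Bu} T.~Budd. The peeling process of infinite Boltzmann planar maps.
\emph{Electron. J. Combin.} 23, 2016.
\bibitem{CaCu} A.~Caraceni and N.~Curien. Geometry of the uniform infinite
half-planar quadrangulation. \emph{Random Structures Algorithms} 52, 2018.
\bibitem{Cu} N.~Curien. \emph{Peeling Random Planar Maps}. Lecture Notes in
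Math. 2335, Springer, 2023.
\bibitem{CLG1} N.~Curien and J.-F. Le~Gall. Scaling limits for the peeling
process on random maps. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53,
2017.
\bibitem{CLG2} N.~Curien and J.-F. Le~Gall. First-passage percolation and local
modifications of distances in random triangulations. \emph{Ann. Sci. \'Ec.
Norm. Sup\'er.} 52, 2019.
\bibitem{CMM} N.~Curien, L.~M\'enard, and G.~Miermont. A view from infinity of
the uniform infinite planar quadrangulation. \emph{ALEA} 10, 2013.
\bibitem{CuMi} N.~Curien and G.~Miermont. Uniform infinite planar
quadrangulations with a boundary. \emph{Random Structures Algorithms} 47, 2015.
\bibitem{HP} O.~H\"aggstr\"om and R.~Pemantle. First passage percolation and a
model for competing spatial growth. \emph{J. Appl. Probab.} 35, 1998.
\bibitem{Ka} E.~Kammerer. Scaling limit of first passage percolation geodesics
on planar maps. arXiv:2412.02666.
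\bibitem{Kr} M.~Krikun. Local structure of random quadrangulations.
arXiv:math/0512304.
\bibitem{Le} T.~Leh\'ericy. First-passage percolation in random planar maps and
Tutte's bijection. \emph{Electron. J. Probab.} 27, 2022.
\bibitem{Mo} G.~M. Molchan. Maximum of a fractional Brownian motion:
probabilities of small values. \emph{Comm. Math. Phys.} 205, 1999.
\bibitem{OA} OpenAI. No bigeodesics in planar first-passage percolation.
Preprint, github.com/openai/math, 2026.
\end{thebibliography}
\end{document}
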